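\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]

\title{A short proof of loss and recovery of Gibbsianness for XY models in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the spins of an XY ferromagnet in a positive field perform independent
Brownian motions. Van Enter and Ruszel showed that, for $d\geq3$, low initial
temperature and a weak field, the evolved measure is non-Gibbsian during a time
interval. We give a short finite-volume proof, which works for every field
strength, with a temperature threshold independent of the field. We also prove
their recovery statement for strong fields.
\end{abstract}

\section{Introduction}

A Gibbs measure which is subjected to a stochastic dynamics need not remain
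Gibbsian. For Ising spins this was found in \cite{EFHR}, together with the fact
that an initial field can restore the Gibbs property later on. For planar
rotors, conservation at short times was proved in \cite{ER09,KO}, and loss in
zero field in \cite{ER09}. Van Enter and Ruszel \cite{ER08} treated rotors in a
field. They obtained loss for weak fields in $d\geq3$ and recovery for strong
fields, and conjectured that both occur at every field strength. The review
\cite{EKOR} describes their method and extends its range.

The argument for loss in \cite{ER08} conditions the evolved spins to point
against the field. One expands the logarithm of the heat kernel, locates two
ground states of the conditioned system, and uses reflection positivity to show
that they survive at low temperature. It then remains to turn this ``spin-flop''
transition into a discontinuity of conditional probabilities, by selecting the
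phases from far away. For decimated rotors, that last step is carried out in
\cite{DEL} by means of global specifications.

\medskip

We keep two ideas of \cite{ER08}: the conditioning, at a time when it
compensates the field, and the use of the infrared bound \cite{FSS}. The rest
is replaced by two observations.

First, no ground states are needed. If a single-site term of mean zero is added
to the exponent of a rotation-invariant measure, its expectation becomes
non-negative. This keeps the conditioned spins away from the axis of the field
at \emph{every} temperature, and the infrared bound gives transverse order at
once.

Second, no phases have to be constructed or selected. Rotate a sparse set of
evolved spins by $\pm\e$ and look at the logarithm of the density. Transverse
order makes it grow by order $\e$ per rotated spin, for both signs. In a Gibbs
measure distant rotations act almost additively, and then the first-order
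effects of the two signs must cancel. This argument is related to Griffiths'
passage from long-range order to a kink in the free energy \cite{Gri}, and to
the large-deviation tests of Gibbsianness in \cite{EFS}.

\medskip

Neither observation requires a weak field, so in $d\geq3$ we obtain the loss
half of the conjecture as well. For recovery we use Dobrushin's method, as
proposed in \cite{ER08} following \cite{KO}, and supply the details.

\section{Framework and Result}

Spins take values in $\mathbb{R}/2\pi\Z$, with a priori measure
$d\nu_0=dx/2\pi$. An interaction $\varphi$ is \textbf{absolutely summable} if
$\sum_{A\ni i}\|\varphi_A\|_\infty<\infty$ for every $i\in\Z^d$. A measure is
\textbf{Gibbs} for such a $\varphi$ if, for every $i$, the conditional density
of the spin at $i$ given all others is
\begin{equation}\label{DLR}
\gamma_i=\frac1{Z_i}\exp\Bigl(-\beta\sum_{A\ni i}\varphi_A\Bigr).
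\end{equation}
The initial measure $\nu$ is a Gibbs measure for the formal Hamiltonian
\[
-\beta H(x)=K\sum_{i\sim j}\cos(x_i-x_j)+b\sum_i\cos x_i,
\qquad K=\beta J,\quad b=\beta h,
\]
with each bond counted once and $\beta,J,h>0$. (For $J=0$ one has a product
measure at all times.)

In \cite{ER08} the uniqueness of $\nu$ is taken as known. We use only its
consequence that $\nu$ is translation invariant. So that this is not left as a
hypothesis, uniqueness is proved in the Appendix.

The spins evolve independently, with the smooth and strictly positive
transition density
\[
p_t(x-y)=1+2\sum_{n\geq1}e^{-n^2t}\cos n(x-y).
\]
Let $\nu^t$ be their law at time $t$. Its marginal on a finite set $\Lambda$
has the continuous density $f_\Lambda$, and the initial spins conditioned on
$y_\Lambda$ have the law $\nu^{\Lambda,y}$, where
\[
f_\Lambda(y)=\int\prod_{i\in\Lambda}p_t(x_i-y_i)\,d\nu(x),\qquad
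d\nu^{\Lambda,y}=\frac{\prod_{i\in\Lambda}p_t(x_i-y_i)}{f_\Lambda(y)}\,d\nu .
\]
For $i\in\Lambda$ we write
$\ell_{i,\Lambda}=\log(f_\Lambda/f_{\Lambda\setminus i})$, and we put
$\Delta_r(i)=i+\{-r,\dots,r\}^d$.

\medskip

Two classical inequalities will be used; see \cite[Chapters 3 and 10]{FV}.

\textbf{Griffiths' inequalities.} In a finite Ising model with non-negative
couplings and fields, the expectation of any product of spins is non-negative,
and it is non-decreasing in all couplings and fields.

\textbf{Infrared bound} \cite{FSS}. Let $\Lambda$ be the torus $(\Z/L\Z)^d$,
with $L\geq4$ even. For any continuous $V$, let $\langle\cdot\rangle$ be the
probability measure with density proportional to
\begin{equation}\label{torus}
\exp\Bigl(K\sum_{i\sim j}\cos(x_i-x_j)+\sum_iV(x_i)\Bigr).
\end{equation}
Then for every non-zero momentum $\kappa$ of the torus,
\begin{equation}\label{IR}
\frac1{|\Lambda|}\Bigl\langle\Bigl|\sum_je^{\mathrm{i}\kappa\cdot j}\sin x_j\Bigr|^2\Bigr\rangle
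\leq\frac1{KE(\kappa)},\qquad E(\kappa)=2\sum_{n=1}^d(1-\cos\kappa_n).
\end{equation}
For $d\geq3$ the constant
$G_d=\sup_L|\Lambda|^{-1}\sum_{\kappa\neq0}1/E(\kappa)$ is finite.

\medskip

The following statements contain Theorems 2.1 and 2.2 of \cite{ER08}.

\begin{Theorem}
Let $d\geq3$, $\beta J\geq800\,G_d$ and $h>0$. Define $t_*$ by
$\sinh t_*=1/(\beta h)$. There is an interval $(t_0(h,\beta),t_1(h,\beta))$
containing $t_*$ in which $\nu^t$ is not a Gibbs measure for any absolutely
summable interaction.
\end{Theorem}

\begin{Theorem}
For every $d$ there is a constant $C_d$ such that, for $h\geq C_dJ$, all
$\beta>0$ and all $t\geq2$, the measure $\nu^t$ is Gibbs for an absolutely
summable interaction.
\end{Theorem}

\noindent\textbf{Proof of Theorem 2.1:}\\
Let $y^{spec}\equiv\pi$. The system conditioned on $y^{spec}$, with periodic
boundary conditions, is the measure $\langle\cdot\rangle$ of \eqref{torus} with
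the even, mean-zero potential
\[
V_t(x)=b\cos x+\log p_t(x-\pi)-\int\log p_t\,d\nu_0 .
\]

\textbf{1. The choice of time.}
Jacobi's product formula \cite[\S21.3]{WW} reads
\begin{equation}\label{Jacobi}
p_t(x-\pi)=\prod_{n\geq1}(1-e^{-2nt})\,\bigl|1-e^{-(2n-1)t}e^{\mathrm{i}x}\bigr|^2 .
\end{equation}
Taking logarithms and summing the geometric series in $n$ gives
\[
V_t(x)=b\cos x-\sum_{k\geq1}\frac{\cos kx}{k\sinh kt}.
\]
At $t=t_*$ the first harmonic cancels, so $V_{t_*}(x)=-\sum_{k\geq2}a_k\cos kx$
with $a_k=1/(k\sinh kt_*)$. Since $k^2a_k$ decreases, we have
$a_k\leq4a_2/k^2$ for $k\geq2$, and
\[
V_{t_*}(0)\leq V_{t_*}(\pi)\leq-a_2+a_3\leq-\tfrac59a_2 .
\]
Let $\theta\leq\frac\pi2|\sin x|$ be the distance from $x$ to $\{0,\pi\}$.
Using $\sum_{k\geq1}(1-\cos k\theta)/k^2=\pi\theta/2-\theta^2/4$, we get
\[
V_{t_*}(x)\leq-\tfrac59a_2+\sum_{k\geq2}a_k(1-\cos k\theta)
\leq a_2\bigl(\pi^2|\sin x|-\tfrac59\bigr).
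\]
By continuity there is an interval $(t_0,t_1)\ni t_*$ on which
\begin{equation}\label{V}
V_t(x)\leq a_2\bigl(10|\sin x|-\tfrac12\bigr)\qquad\text{for all }x .
\end{equation}
Fix $t$ in this interval. Below, the positive constants $c,m,C$ depend only on
$d,K,b,t$.

\medskip

\textbf{2. Transverse order.}
Let $W=\sum_iV_t(x_i)$, and let $\langle\cdot\rangle_0$ be the measure
\eqref{torus} with $V=0$. By rotation invariance $\langle W\rangle_0=0$.
As $We^W\geq W$,
\[
|\Lambda|\,\langle V_t(x_0)\rangle
=\frac{\langle We^W\rangle_0}{\langle e^W\rangle_0}\geq0 .
\]
So \eqref{V} gives $\langle|\sin x_0|\rangle\geq1/20$, and hence
$\langle\sin^2x_0\rangle\geq1/400$. By Parseval's identity and \eqref{IR},
\begin{equation}\label{LRO}
\Bigl\langle\Bigl(\frac1{|\Lambda|}\sum_i\sin x_i\Bigr)^2\Bigr\rangle
\geq\frac1{400}-\frac{G_d}K\geq\frac1{800}.
\end{equation}

We need this order for the odd function $g(x)=\frac d{dx}\log p_t(x-\pi)$.
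By \eqref{Jacobi},
\[
g(x)=\sin x\,\sum_{n\geq1}\frac1{\cosh((2n-1)t)-\cos x},
\]
and the sum is a function of $\cos x$ which is at least $1/(1+\cosh t)$. Given
all $\cos x_i$, the signs of the $\sin x_i$ form a zero-field Ising ferromagnet.
Their correlations are non-negative, so
$\langle g(x_i)g(x_j)\rangle\geq(1+\cosh t)^{-2}\langle\sin x_i\sin x_j\rangle$.
Thus $M=|\Lambda|^{-1}\sum_ig(x_i)$ has a second moment bounded away from zero.
It is also bounded and symmetric, so each of the events $M\geq m$ and
$M\leq-m$ has probability at least $c$, for suitable $m$ and $c$.

Let $A\subset\Lambda$ and $0<\e<1$. Averaging over the translates of $A$ on the
torus and using Jensen's inequality, we obtain
\begin{equation}\label{exp}
\bigl\langle e^{\pm\e\sum_{i\in A}g(x_i)}\bigr\rangle
\geq\bigl\langle e^{\pm\e|A|M}\bigr\rangle\geq c\,e^{m\e|A|}.
\end{equation}

\medskip

\textbf{3. Rotating evolved spins.}
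Now regard $\Lambda$ as a cube of side $L$ in $\Z^d$. Let $y^{A,\pm}$ equal
$\pi\mp\e$ on $A$ and $\pi$ elsewhere, and put
\[
R_\pm(A)=\frac{f_\Lambda(y^{A,\pm})}{f_\Lambda(y^{spec})}
=\int\prod_{i\in A}q_\pm(x_i)\,d\nu^{\Lambda,y^{spec}},
\qquad q_\pm(x)=\frac{p_t(x-\pi\pm\e)}{p_t(x-\pi)} .
\]
Taylor's formula gives
\begin{equation}\label{Taylor}
\log q_\pm\geq\pm\e g-C\e^2,\qquad q_++q_-\leq2+C\e^2 .
\end{equation}
Given the spins outside $\Lambda$, the Hamiltonian of $\nu^{\Lambda,y^{spec}}$
differs from the periodic one in $O(L^{d-1})$ bonds. The marginal of this
measure on $\Lambda$ is therefore at least $e^{-CL^{d-1}}$ times
$\langle\cdot\rangle$. With \eqref{exp} and \eqref{Taylor} this yields, for
both signs,
\begin{equation}\label{lower}
\log R_\pm(A)\geq(m\e-C\e^2)|A|-CL^{d-1}.
\end{equation}
For a single site, on the other hand, $\log R\leq R-1$ and \eqref{Taylor} give
\begin{equation}\label{single}
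\log R_+(\{i\})+\log R_-(\{i\})\leq C\e^2 .
\end{equation}

\medskip

\textbf{4. The contradiction.}
Suppose that $\nu^t$ is Gibbs. By absolute summability there is an $r=r(\e)$
such that the spins outside $\Delta_r(0)$ change $\log\gamma_0$ by at most
$\e^2$. Since $f_\Lambda/f_{\Lambda\setminus0}$ is an average of $\gamma_0$
over the spins outside $\Lambda$, we have for $i=0$
\begin{equation}\label{ql}
|\ell_{i,\Lambda}(y)-\ell_{i,\Lambda}(y')|\leq\e^2
\qquad\text{whenever } y=y'\text{ on }\Delta_r(i)\subset\Lambda .
\end{equation}
This holds at first almost everywhere, and then everywhere because
$\ell_{i,\Lambda}$ is continuous. By translation invariance of $\nu^t$ it holds
for all $i$.

Take for $L$ an even multiple of $2r+1$, tile $\Lambda$ by cubes $\Delta_r(i)$,
and let $A$ be the set of their centres. Rotate the spins of $A$ one after
another. Rotating $y_i$ changes $\log f_\Lambda$ and $\ell_{i,\Lambda}$ by the
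same amount. By \eqref{ql}, the earlier rotations alter this amount by at most
$2\e^2$. Hence
\[
\log R_\pm(A)\leq\sum_{i\in A}\bigl(\log R_\pm(\{i\})+2\e^2\bigr).
\]
Adding the two signs and using \eqref{lower} and \eqref{single}, we find
\[
2m\e|A|\leq C\e^2|A|+CL^{d-1}.
\]
Divide by $|A|=L^d/(2r+1)^d$ and let $L\to\infty$. Then $2m\leq C\e$, which is
false for small $\e$. \hfill$\square$

\bigskip

\noindent\textbf{Comment}: The assumptions on the dimension and the temperature
enter only in \eqref{LRO}. For small $\beta h$ one has
$2e^{-t_*}\approx\beta h$, which is the compensation described in \cite{ER08}.

\bigskip

\noindent\textbf{Proof of Theorem 2.2:}\\
Write $S_j=(\cos x_j,\sin x_j)$. Under $\nu^{\Lambda,y}$, the law of $S_j$ given
the other spins is
\[
d\rho_w\propto e^{w\cdot S_j}\,\psi_j\,d\nu_0,\qquad
w=(b,0)+K\sum_{k\sim j}S_k,
\]
where $\psi_j$ is $p_t(x_j-y_j)$ for $j\in\Lambda$ and $1$ otherwise. For
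$t\geq2$ we have $\frac12\leq\psi_j\leq\frac32$. From
$2\theta^2/\pi^2\leq1-\cos\theta\leq\theta^2/2$ on $[-\pi,\pi]$ we then get
$\rho_w(|S_j-w/|w||^2)\leq C_0/|w|$, with an absolute constant $C_0\geq1$.
Thus, for every $1$-Lipschitz function $F$ of $S_j$,
\[
|\nabla_w\rho_w(F)|=|\mathrm{Cov}_{\rho_w}(F,S_j)|\leq C_0/|w| .
\]
Let $h\geq8dC_0J$. Then $w$ stays in a disc on which $|w|\geq b/2$, so
replacing a neighbour $S_k$ by $S_k'$ moves $\rho_w$ by at most
$|S_k-S_k'|/(4d)$ in Wasserstein distance. These coefficients sum to $1/2$ over
the neighbours. Dobrushin's comparison theorem \cite{Dob,Fol} now says that two
measures sharing these conditional laws throughout $\Delta_r(i)$ give
expectations within $2\cdot2^{-r}$ to every $1$-Lipschitz function of $S_i$.
Since
$\ell_{i,\Lambda}(y)=\log\int p_t(x_i-y_i)\,d\nu^{\Lambda\setminus i,y}$, it
follows that
\begin{equation}\label{decay}
\|\ell_{i,\Lambda}-\ell_{i,\Lambda'}\|_\infty\leq C2^{-r}
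\qquad\text{if }\Lambda\cap\Delta_r(i)=\Lambda'\cap\Delta_r(i).
\end{equation}

Order $\Z^d$ lexicographically, put $A(i,r)=\{j\in\Delta_r(i):j\leq i\}$, and
define
\[
-\beta\varphi^t_{A(i,r)}=\ell_{i,A(i,r)}-\ell_{i,A(i,r-1)},
\]
omitting the last term for $r=0$. All other $\varphi^t_A$ are zero. By
\eqref{decay}, $\varphi^t$ is absolutely summable. In the identity
$\log f_\Lambda=\sum_{i\in\Lambda}\ell_{i,\{j\in\Lambda:\,j\leq i\}}$, the
$i$-th term converges uniformly to $-\beta\sum_r\varphi^t_{A(i,r)}$ as
$\Lambda\uparrow\Z^d$. Its oscillation in a given spin $y_k$ is at most
$C2^{-\|i-k\|_\infty}$, again by \eqref{decay}. So the conditional density
$f_\Lambda/f_{\Lambda\setminus k}$ converges uniformly to the density
\eqref{DLR} of $\varphi^t$ at $k$, and $\nu^t$ is Gibbs for $\varphi^t$.
\hfill$\square$

\section{Conclusion}

Loss of Gibbsianness follows from comparing the rotation of one evolved spin
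with the rotation of many distant ones. The only input about ordering is the
standard infrared bound, applied on a finite torus. The argument covers all
fields in $d\geq3$. It does not address loss in $d=2$ or recovery in weak
fields.

\section{Appendix}

We prove the uniqueness of the initial measure, which \cite{ER08} takes as its
starting point. See \cite{BFL} for strong fields and \cite{MMP} for uniqueness
among translation-invariant measures. This appendix is not needed if either
$\nu$ or the interaction to be excluded is assumed translation invariant. The
monotone representation by two Ising models in part 3 is known; see
\cite{Cha,DL}.

\begin{propo}
For $K,b>0$ the XY model on $\Z^d$ has exactly one Gibbs measure.
\end{propo}

\noindent\textbf{Proof:}\\
Existence follows from compactness. Let $\nu$ be a Gibbs measure. For
$|\alpha|<\pi/2$ put $u_i=\cos(x_i-\alpha)$, $v_i=\sin(\alpha-x_i)$ and
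$b'=b\cos\alpha>0$. Then
\[
-\beta H=K\sum_{i\sim j}(u_iu_j+v_iv_j)+\sum_i(b'u_i+b\,v_i\sin\alpha).
\]
Following \cite{ES}, open each bond with $u_iu_j>0$ independently with
probability $1-e^{-2Ku_iu_j}$. Given $v$, the signs of $u$ and the bonds obey
the DLR equations with weight $e^{b'u_i}$ for a site, $1$ for a closed bond,
and $(e^{2K|u_iu_j|}-1)\mathbf{1}_{u_iu_j>0}$ for an open bond.

\medskip

\textbf{1. Negative clusters are finite.}
Fix a site $o$. Let $D_n$ be the set of sites at distance $n$ from $o$ in the
open graph, let $U_n=D_0\cup\dots\cup D_n$, and let $W_n=\sum_{i\in U_n}|u_i|$.
Closing all bonds that leave $U_n$ and flipping the signs in $U_n$ is a local
map from
\[
E_n=\{u_o<0,\ D_n\neq\emptyset\}\quad\text{to}\quad
E_n'=\{u_o>0,\ D_n\neq\emptyset,\ D_{n+1}=\emptyset\}
\]
which preserves $D_0,\dots,D_n$. The flip multiplies the weight by
$e^{2b'W_n}$. The preimages of a configuration differ only in the bonds from
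$D_n$ to $U_n^c$, and summing over these gives a factor of at most
$e^{4dK(W_n-W_{n-1})}$. The events $E_n'$ are disjoint, so
\[
\sum_{n\geq1}\mathbb{E}\bigl[\mathbf{1}_{E_n}\,e^{2b'W_n-4dK(W_n-W_{n-1})}\bigr]
\leq\sum_{n\geq1}\mathbb{P}(E_n')\leq1 .
\]
Almost surely on the event that $o$ lies in an infinite negative cluster, the
exponent is therefore eventually negative. This makes $W_n$ grow exponentially,
whereas $W_n\leq(2n+1)^d$. So that event has probability zero.

\medskip

\textbf{2. Every Gibbs measure is invariant under $x\mapsto-x$.}
Fix a finite $\Lambda$ and a large cube $\Gamma$. Let $N$ be the union of the
negative clusters that meet $\Gamma^c$. By part 1,
$\mathrm{dist}(N,\Lambda)\geq2$ with probability tending to one as
$\Gamma\uparrow\Z^d$. Given $v$ and $N$, the signs in $\Gamma\setminus N$ form
an Ising ferromagnet with non-negative fields, because the bonds to $N$ are
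closed and the sites of $\Gamma^c\setminus N$ are positive.

Griffiths' inequality thus gives $\nu(u^AG(v))\geq0$ for every monomial $u^A$
in the $u_i$ and every continuous local $G\geq0$. As $\alpha\to\pm\pi/2$ we
have $(u,v)\to\pm(\sin x,\cos x)$. Hence $\nu((\sin x)^AG(\cos x))=0$ for all
monomials of odd degree, which is the asserted symmetry.

\medskip

\textbf{3. Comparison with two boundary conditions.}
Take $\alpha=\pi/4$, so that $x\mapsto-x$ exchanges $u$ and $v$. Construct
bonds and a set $N'$ for $v$ as well, independently given $x$. Put
$\xi_i=|u_i|$, so that $|v_i|=(1-\xi_i^2)^{1/2}$. Let $\mu$ be the measure
conditioned on $\xi_{\Lambda^c}$ and on sets $N,N'$ at distance at least $2$
from $\Lambda$. Under $\mu$ and given $\xi$, the signs of $u$ and of $v$ form
two independent Ising systems as in part 2. The density $\rho$ of
$\xi_\Lambda$, relative to its a priori law, is proportional to the product
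$Z_uZ_v$ of their partition functions. The same description applies, with
densities $\rho^\pm$, to the Gibbs distributions $\mu_\Lambda^\pm$ in $\Lambda$
with boundary condition $\pm\pi/4$, that is $(u,v)=(1,0)$ or $(0,1)$.

Consider the operations of increasing $\xi$ and of replacing $\mu$ by
$\mu_\Lambda^+$. By Griffiths' inequalities, both increase the sign
correlations of $u$ and decrease those of $v$. Hence they increase
\[
\frac{\partial\log Z_u}{\partial|u_i|}
=\mathbb{E}\Bigl[\mathrm{sign}(u_i)\Bigl(b'+K\sum_{j\sim i}u_j\Bigr)\Bigm|\xi\Bigr],
\qquad i\in\Lambda,
\]
and decrease $\partial\log Z_v/\partial|v_i|$. At fixed $\xi_i$ they therefore
increase $\partial\log\rho/\partial\xi_i$. Integrating one coordinate at a time
gives
\[
\rho^+(\xi\vee\xi')\,\rho(\xi\wedge\xi')\geq\rho^+(\xi')\,\rho(\xi).
\]
By the Holley--Preston theorem \cite{Pre}, this inequality implies that
$\rho^+$ dominates $\rho$ stochastically.

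Let $F=u^A(2-v^B)$, with monomials supported in $\Lambda$. Its conditional
expectation given $\xi$ is a product of two non-negative factors, each of which
increases under both operations. So $\mu(F)\leq\mu_\Lambda^+(F)$, and in the
same way $\mu(F)\geq\mu_\Lambda^-(F)$. Averaging over the conditioning and
letting $\Gamma\uparrow\Z^d$, we get
\[
\mu_\Lambda^-(F)\leq\nu(F)\leq\mu_\Lambda^+(F).
\]
Along a subsequence of cubes, $\mu_\Lambda^+$ converges to a Gibbs measure
$\mu^+$. Its mirror image $\mu_\Lambda^-$ has the same limit, by part 2. The
functions $F$ span all polynomials in the spins, so $\nu=\mu^+$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BFL}
J. Bricmont, J.R. Fontaine and L.J. Landau,
``On the uniqueness of the equilibrium state for plane rotators,''
Comm. Math. Phys. {\bf 56}, 281--296 (1977).

\bibitem{Cha}
L. Chayes,
``Discontinuity of the spin-wave stiffness for the two-dimensional XY model,''
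Comm. Math. Phys. {\bf 197}, 623--640 (1998).

\bibitem{DEL}
M. D'Achille, A.C.D. van Enter and A. Le Ny,
``Decimations for one- and two-dimensional Ising and rotator models II:
Continuous versus discrete symmetries,'' arXiv:2206.06990 (2022).

\bibitem{DL}
L. D'Alimonte and P. Lammers,
``Free energy analyticity of the disordered XY model and Debye screening in the
2D Coulomb gas,'' arXiv:2603.28734 (2026).

\bibitem{Dob}
R.L. Dobrushin,
``Prescribing a system of random variables by conditional distributions,''
Theory Probab. Appl. {\bf 15}, 458--486 (1970).

\bibitem{ES}
R.G. Edwards and A.D. Sokal,
``Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm,'' Phys. Rev. D {\bf 38}, 2009--2012 (1988).

\bibitem{EFHR}
A.C.D. van Enter, R. Fern\'andez, F. den Hollander and F. Redig,
``Possible loss and recovery of Gibbsianness during the stochastic evolution of
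Gibbs measures,'' Comm. Math. Phys. {\bf 226}, 101--130 (2002).

\bibitem{EFS}
A.C.D. van Enter, R. Fern\'andez and A.D. Sokal,
``Regularity properties and pathologies of position-space renormalization-group
transformations: Scope and limitations of Gibbsian theory,''
J. Stat. Phys. {\bf 72}, 879--1167 (1993).

\bibitem{EKOR}
A.C.D. van Enter, C. K\"ulske, A.A. Opoku and W.M. Ruszel,
``Gibbs--non-Gibbs properties for $n$-vector lattice and mean-field models,''
Braz. J. Probab. Stat. {\bf 24}, 226--255 (2010), arXiv:0812.1751.

\bibitem{ER08}
A.C.D. van Enter and W.M. Ruszel,
``Loss and recovery of Gibbsianness for XY models in external fields,''
J. Math. Phys. {\bf 49}, 125208 (2008), arXiv:0808.4092.

\bibitem{ER09}
A.C.D. van Enter and W.M. Ruszel,
``Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models,''
Stoch. Proc. Appl. {\bf 119}, 1866--1888 (2009), arXiv:0711.3621.

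\bibitem{Fol}
H. F\"ollmer,
``A covariance estimate for Gibbs measures,''
J. Funct. Anal. {\bf 46}, 387--395 (1982).

\bibitem{FV}
S. Friedli and Y. Velenik,
``Statistical Mechanics of Lattice Systems,''
Cambridge University Press (2017).

\bibitem{FSS}
J. Fr\"ohlich, B. Simon and T. Spencer,
``Infrared bounds, phase transitions and continuous symmetry breaking,''
Comm. Math. Phys. {\bf 50}, 79--95 (1976).

\bibitem{Gri}
R.B. Griffiths,
``Spontaneous magnetization in idealized ferromagnets,''
Phys. Rev. {\bf 152}, 240--246 (1966).

\bibitem{KO}
C. K\"ulske and A.A. Opoku,
``The posterior metric and the goodness of Gibbsianness for transforms of Gibbs
measures,'' Electron. J. Probab. {\bf 13}, 1307--1344 (2008).

\bibitem{MMP}
A. Messager, S. Miracle-Sol\'e and C.-E. Pfister,
``Correlation inequalities and uniqueness of the equilibrium state for the plane
rotator ferromagnetic model,'' Comm. Math. Phys. {\bf 58}, 19--29 (1978).

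\bibitem{Pre}
C.J. Preston,
``A generalization of the FKG inequalities,''
Comm. Math. Phys. {\bf 36}, 233--241 (1974).

\bibitem{WW}
E.T. Whittaker and G.N. Watson,
``A Course of Modern Analysis,'' 4th ed.,
Cambridge University Press (1927).

\end{thebibliography}
\end{document}
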